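\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\clone}{\mathsf C}
\newcommand{\mult}{\mathsf{pr}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\ess}{\mathsf{ess}}
\newcommand{\comb}{\mathsf{comb}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\mso}{\textsc{mso}}

\begin{document}

\title[The smallest algebras for non-regular tree languages]{The smallest algebras that recognize non-regular languages of infinite trees are of cubic size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic language theory, infinite tree, $\omega$-clone, growth, Sturmian word}

\begin{abstract}
Boja\'nczyk and Klin found an $\omega$-clone that is finite on every sort and recognizes a non-regular language of infinite trees. Its sorts grow faster than $n!$. We determine how small such an algebra can be. For binary trees there is one with at most $(n^3+n^2)/2+3$ elements of rank $n$, and this is optimal up to a linear term. For letters of rank at most $r$ the threshold is $n^3/(2(r-1)^2)$, up to a quadratic term. In particular, a sort-wise finite $\omega$-clone with $o(n^3)$ elements of rank $n$ recognizes only regular languages.
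\end{abstract}

\maketitle

\section{Introduction}

For finite words, infinite words and finite trees, regularity can be explained without automata or logic: a language is regular exactly when a finite algebra recognizes it. For infinite words this rests on Ramsey's Theorem, which shows that the infinite products in a finite $\omega$-semigroup are determined by the ultimately periodic ones~\cite{PP04}.

The corresponding algebras for infinite trees are $\omega$-clones. They have a sort for every rank $n$, which represents trees with $n$ variables, so finiteness can only be required sort by sort. Boja\'nczyk and Klin~\cite{BK19} showed that this does not suffice: the non-regular language of densely antiregular trees is recognized by a finitely generated $\omega$-clone with finite sorts. Their algebra stores in full every finite term without repeated variables, so it has more than $n!$ elements of rank $n$. As far as we know, no smaller example has been given.

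Three later lines of work are relevant here. Blumensath~\cite{Blu20} studied the algebras that recognize only regular languages, and showed that they form a pseudo-variety. In~\cite{Blu26} he returned to the example of~\cite{BK19} while investigating when a product defined on some trees extends to all trees.

Colcombet, Doumane and Kuperberg~\cite{CDK25} proved that a language recognized by a sort-wise finite algebra always agrees with a regular language on regular trees. Their theorem leaves open what the algebra does on the remaining trees.

Colcombet and Jaquard~\cite{CJ21,CJ22} proposed to classify tree algebras by the growth of their sorts. For finite trees they described the languages recognized by algebras of bounded and of polynomial size, and they related polynomial size to a bound on the number of variables that play a distinguished role in an element.

In this paper we find the rate of growth at which non-regular languages appear. We construct a non-regular language of binary trees that is recognized with at most $(n^3+n^2)/2+3$ elements of rank $n$. We then prove that every sort-wise finite $\omega$-clone that recognizes a non-regular language of binary trees has at least $(n^3+n^2)/2-O(n)$ elements of rank $n$, for infinitely many $n$. For letters of higher rank we also obtain the exact leading term. Finiteness of the sorts, together with subcubic growth, is therefore a purely structural condition that guarantees regularity.

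The cubic rate has a simple source. Remembering one variable out of $n$ costs a factor of $n$. Remembering the path to that variable costs about $n^2/2$, if only the factors of a Sturmian word are kept. Our example combines this observation with the four kinds of terms introduced in~\cite{BK19}. The converse takes most of the paper. It uses distinguished variables in the spirit of~\cite{CJ22}, the argument behind Bergman's gap theorem~\cite{KL00}, a back-and-forth construction of the sort familiar from inductive limits, and finally the theorem of~\cite{CDK25}.

\section{Infinite trees and $\omega$-clones}\label{sec:prelim}

We follow the conventions of~\cite{BK19}. In a \emph{ranked set} $\Sigma$ every element has a rank, and $\Sigma_n$ is the set of elements of rank $n$. A \emph{tree} over $\Sigma$ may be finite or infinite, and a node whose label has rank $n$ has $n$ ordered children. Nodes are addressed by sequences of child numbers. We write $t|_x$ for the subtree of $t$ at a node $x$.

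A tree is \emph{regular} if it has finitely many different subtrees. A language of trees over a finite alphabet is \emph{regular} if it is recognized by a nondeterministic parity automaton or, equivalently, is definable in monadic second-order logic (\mso). By a theorem of Rabin, every non-empty regular language contains a regular tree; see~\cite{Tho97}.

A \emph{term} of rank $n$ is a tree in which some leaves other than the root are labelled by \emph{ports} $1,\ldots,n$. Each port occurs at least once, and possibly infinitely often. Terms over $\Sigma$ form a ranked set $\clone\Sigma$. A term $T$ labelled by terms has a \emph{flattening} $\mu(T)$, obtained by substituting the flattening of the $i$-th subtree of each node for all occurrences of port $i$ in the label of that node.

An \emph{$\omega$-clone} is a ranked set $A$ with a rank-preserving product $\mult:\clone A\to A$ that maps the one-node term $a(1,\ldots,n)$ to $a$ and satisfies $\mult\circ\mu=\mult\circ\clone\,\mult$. \emph{Homomorphisms} are the rank-preserving maps that commute with products. The set $\clone\Sigma$ with flattening is the free $\omega$-clone over $\Sigma$. A language is \emph{recognized} by $A$ if it is the inverse image of a subset of $A_0$ under a homomorphism $\clone\Sigma\to A$. We call $A$ \emph{rank-wise finite} if every $A_n$ is finite.

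Here are our results.

\begin{thm}\label{thm:upper}
For every $r\ge2$, some non-regular tree language over two letters of rank $r$ is recognized by a finitely generated $\omega$-clone $A$ with
\[
|A_n|\le \frac{n(m+1)(m+2)}2+3,\qquad\text{where } m=\Big\lfloor\frac{n-1}{r-1}\Big\rfloor .
\]
For $r=2$ this bound is $(n^3+n^2)/2+3$.
\end{thm}

\begin{thm}\label{thm:lower}
Let $r\ge2$, and let $A$ be a rank-wise finite $\omega$-clone that recognizes a non-regular tree language over a finite alphabet with letters of rank at most $r$. There is a constant $c$ such that, for infinitely many $n$,
\[
|A_n|\ge\frac{n^3}{2(r-1)^2}-cn^2,
\qquad\text{and if $r=2$ then}\qquad
|A_n|\ge\frac{n^3+n^2}{2}-cn .
\]
\end{thm}

Thus growth $o(n^3)$ implies regularity over every finite alphabet, while growth at most $\varepsilon n^3$ does not, for any $\varepsilon>0$. In general, ``infinitely many $n$'' cannot be replaced by ``all large $n$'': the algebra that we build for Theorem~\ref{thm:upper} has at most three elements in each rank $n$ such that $r-1$ does not divide $n-1$.

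The proof of Theorem~\ref{thm:lower} uses the following result.

\begin{thm}[Colcombet, Doumane, Kuperberg~\cite{CDK25}]\label{thm:cdk}
If a tree language over a finite alphabet is recognized by a rank-wise finite $\omega$-clone, then some regular language contains exactly the same regular trees.
\end{thm}

In~\cite{CDK25} this is formulated for rank-wise finite algebras that evaluate finite graphs. An $\omega$-clone gives such an algebra, by taking the product of the unfolding of a graph.

Both of our proofs concentrate on terms of a special form. A \emph{piece} is a finite term in which every port occurs once. We allow arbitrary names for the ports of a piece, and we do not count ports as its nodes. The result of substituting a piece $u$ for a port $y$ of $s$ is written $s[y:=u]$; names are tacitly kept distinct. A \emph{prefix} of a tree is a non-empty set of nodes that is closed under ancestors, together with their labels. Its \emph{exits} are the nodes outside it whose parents are inside. A finite prefix is a piece, with the exits as ports.

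A \emph{congruence} is an equivalence $\equiv$ on pieces that only relates pieces with the same port names, and is preserved by bijective renaming of ports and by substitution of equivalent pieces into equivalent pieces. The kernel of a homomorphism is an example. We say that a tree $t$ \emph{rewrites} to $t'$ if $t=\mu(T)$ and $t'=\mu(T')$, where $T$ and $T'$ are trees labelled by pieces that have the same nodes and $\equiv$-equivalent labels at each node. Thus infinitely many disjoint pieces may be replaced at once. The infinite branches of $t$ and of $t'$ are in bijection with those of $T$, so we may speak of \emph{corresponding} branches. We write $t\sim t'$ if $t'$ is obtained from $t$ by finitely many rewritings.

Finally, a \emph{tail} of an infinite word is what remains after removing a finite prefix, and a \emph{factor} of a word is a finite non-empty block of consecutive letters.

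\section{Densely left-antiregular trees}\label{sec:upper}

Fix two letters $a,b$ of rank $r$. Let $F\subseteq\{a,b\}^+$ be the set of factors of a Sturmian word, for example the Fibonacci word, and let $W$ be the set of infinite words with all factors in $F$. We need two standard facts~\cite[Chap.~2]{Lot02}: $F$ has exactly $\ell+1$ words of each length $\ell$, and $W$ is uncountable.

A branch is a \emph{left branch} if from some point on it always goes to the first child. Call a tree over $\{a,b\}$ \emph{left-antiregular} if the label sequence of every left branch has a tail in $W$, and the label sequences of two different left branches never have a common tail. This property passes to subtrees. A left-antiregular tree cannot have equal subtrees at two incomparable nodes, since their leftmost branches would carry the same word. Let $L$ be the language of trees in which every subtree has a left-antiregular subtree.

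\begin{lem}\label{lem:nonregular}
The language $L$ is not regular.
\end{lem}
\begin{proof}
The nodes of a tree are partitioned into countably many maximal paths that always go to the first child. A word has a common tail with only countably many words, so these paths can be labelled by words from $W$ no two of which have a common tail. The resulting tree is left-antiregular, and hence it is in $L$. A regular tree has equal subtrees at incomparable nodes, and so does each of its subtrees. Therefore $L$ is non-empty and contains no regular tree.
\end{proof}

The \emph{profile} of a piece consists of the name of its leftmost port and of the word of labels on the path to that port. The word is replaced by $\bot$ if it is not in $F$. Since $F$ is closed under factors, having the same port names and the same profile is a congruence. In this section, rewriting refers to that congruence.

\begin{lem}\label{lem:left-invariant}
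Rewriting preserves left-antiregularity.
\end{lem}
\begin{proof}
Let $\mu(T)$ be left-antiregular, and let $T'$ have labels with the same profiles as $T$. A branch of a flattening is a left branch if and only if, from some point on, it leaves every piece through the leftmost port. Hence left branches correspond to left branches. On a left branch of $\mu(T)$, all but finitely many of the words read inside the pieces are in $F$, and these words are recorded in the profiles. Corresponding left branches therefore have a common tail, and the lemma follows.
\end{proof}

As in~\cite{BK19}, we divide terms into four kinds:
\begin{itemize}
\item[\bf 1:] those with a port-free subtree that is not in $L$;
\item[\bf 2:] those that have port-free subtrees, all of which are in $L$;
\item[\bf 3:] those with no port-free subtree and with a repeated port;
\item[\bf 4:] those with no port-free subtree and with no repeated port.
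\end{itemize}
Terms of kind {\bf 4} are finite, so they are exactly the pieces. Let $h$ map a piece to its rank and profile, and any other term to its rank and kind. Let $A$ be the image of $h$. A tree is in $L$ if and only if it has kind {\bf 2}.

\begin{lem}\label{lem:compositional}
For $T\in\clone(\clone\{a,b\})$, the value $h(\mu(T))$ is determined by $\clone h(T)$.
\end{lem}
\begin{proof}
Every subtree of $\mu(T)$ is a port-free subtree of a label of $T$, or it contains $\mu(T|_x)$ for some node or port $x$ of $T$. It follows that $\mu(T)$ has no port-free subtree if and only if $T$ has none and all labels of $T$ have kind {\bf 3} or {\bf 4}. Suppose that this is the case. If $T$ has a repeated port or a label of kind {\bf 3}, then $\mu(T)$ has kind {\bf 3}. Otherwise $T$ is a piece labelled by pieces, and their profiles determine the profile of $\mu(T)$.

In the remaining case $\mu(T)$ has kind {\bf 1} or {\bf 2}. We claim that it has kind {\bf 2} if and only if no label has kind {\bf 1} and every port-free subtree of $T$ has a node $y$ such that
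\begin{itemize}
\item[(i)] the label of $y$ has kind {\bf 2}, or
\item[(ii)] all labels in $T|_y$ have kind {\bf 4} and $\mu(T|_y)$ is left-antiregular.
\end{itemize}
By Lemma~\ref{lem:left-invariant} this condition depends only on $\clone h(T)$, so the claim will finish the proof.

Assume the condition. It is enough to find a left-antiregular subtree in every port-free subtree $s$ of $\mu(T)$. If $s$ lies in a label, then that label has kind {\bf 2} and we are done. Otherwise $s$ contains $\mu(T|_x)$ for a port-free $T|_x$, and either of (i) and (ii) provides the required subtree.

Conversely, let $\mu(T)$ have kind {\bf 2}. Clearly no label has kind {\bf 1}. Let $T|_x$ be port-free and without labels of kind {\bf 2}. The tree $\mu(T|_x)$ has a left-antiregular subtree. That subtree does not lie in a label, so it contains $\mu(T|_y)$ for a node $y$ of $T|_x$, and $\mu(T|_y)$ is left-antiregular as well. A label of kind {\bf 3} in $T|_y$ would produce equal subtrees at incomparable nodes. Hence (ii) holds.
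\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The map $h$ is onto $A$, so Lemma~\ref{lem:compositional} defines a function $\mult:\clone A\to A$ with $\mult\circ\clone h=h\circ\mu$. The axioms of $\omega$-clones transfer along such a surjection; see the end of~\cite[Sec.~4]{BK19}. So $A$ is an $\omega$-clone, it is generated by the images of $a$ and $b$, and it recognizes $L$. A piece with $n$ ports has $m=(n-1)/(r-1)$ nodes. The number of profiles of rank $n$ is therefore at most
\[
n\Big(1+\sum_{\ell=1}^m(\ell+1)\Big)=\frac{n(m+1)(m+2)}2 ,
\]
and there are at most three further elements.
\end{proof}

\begin{rem}
The same bound is met by $2^{2^{\aleph_0}}$ languages, and hence by languages that are not projective. Indeed, the proofs above remain valid when $W$ is replaced by any union of infinitely many classes of the relation ``having a common tail'' on $W$. Split these classes into continuum many infinite families. Different non-empty unions of families give different languages, as witnessed by trees built from a single family.
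\end{rem}

\section{Essential ports}\label{sec:ports}

We now turn to Theorem~\ref{thm:lower}. Throughout Sections~\ref{sec:ports}--\ref{sec:rays}, $\Gamma$ is a finite alphabet whose letters have ranks between $2$ and $r$, and $\equiv$ is a congruence on pieces over $\Gamma$. We write $\gamma(n)$ for the number of classes of pieces with ports $1,\ldots,n$, and we assume that
\begin{equation}\label{eq:small}
\gamma(n)<\binom n4\qquad\text{for all sufficiently large } n.
\end{equation}
The aim of this section is to show that a large piece has at most three ports that matter, and that whatever is attached to the other ports can be rearranged.

For a set $X$ of port names, $s\cong_X s'$ means that $s$ becomes $\equiv$-equivalent to $s'$ after a renaming that fixes each name in $X$. We omit $X$ if it is empty. A \emph{symmetry} of a piece is a permutation of its ports that preserves its $\equiv$-class. The symmetries of a piece with $n$ ports form a subgroup of index at most $\gamma(n)$ in the symmetric group $S_n$. We use the following consequence of~\cite[Thm.~5.2B]{DM96}: for all sufficiently large $n$, a subgroup of $S_n$ of index less than $\binom n4$ preserves some set of at most three points and contains all even permutations of the other points.

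Fix $N\ge4|\Gamma|+10$ such that this fact and~\eqref{eq:small} hold for all $n\ge N$. A piece is \emph{large} if it has at least $N$ ports. For a large piece $s$, the set of at most three ports obtained above is its \emph{support} $\supp(s)$, and the other ports are \emph{free}. A port is free exactly when its orbit under the symmetries has at least four elements, so these notions are well defined and respected by $\cong$.

Call $s$ a \emph{factor} of a piece $s'$ if $s'$ is obtained from $s$ by adding nodes one at a time, at a port or above the root. Large pieces have the following two properties.
\begin{itemize}
\item[(F1)] An injective partial map from free ports to free ports, whose domain omits at least two free ports, extends to a symmetry that fixes the support pointwise.
\item[(F2)] If $s$ is a factor of $s'$, then every free port of $s$ that is still a port of $s'$ is free in $s'$.
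\end{itemize}
The first is the multiple transitivity of alternating groups. For the second it is enough to add one node. At least $N-4$ free ports remain, and their even permutations are still symmetries.

The \emph{weight} $\wt(s)\in\mathbb N^\Gamma$ counts the nodes of $s$ with each label. Weights are compared coordinatewise, and every non-zero vector is the weight of some piece. A piece is \emph{heavy} if for each letter it has at least seven nodes with that label whose children are all ports. A \emph{padding} of a large piece $s$ is a piece $s[y:=u]$, where $y$ is free and $u$ is heavy.

\begin{lem}\label{lem:padding}
Let $s$ be large and let $s'$ be a padding of $s$.
\begin{itemize}
\item[(a)] We have $\supp(s')\subseteq\supp(s)$, and $s'\cong_{\supp(s)}s''$ for every padding $s''$ of $s$ of the same weight.
\item[(b)] Let $z$ be a free port of $s'$ and let $v$ be a piece. All ports of $v$ are free in $s'[z:=v]$, and $s'[z:=v]\cong_{\supp(s')}s''$ for a padding $s''$ of $s$ of weight $\wt(s')+\wt(v)$.
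\end{itemize}
\end{lem}
\begin{proof}
Call a piece \emph{rich} if, up to $\cong$, it is obtained from a large piece $s_0$ by putting four copies of each letter into free ports of $s_0$. The ports of these copies are free, because even permutations of the four copies of a letter give symmetries.

\emph{Step 1. If a letter $c$ is put into a free port of a rich piece, then the result is rich and the new ports are free.} Some free port $z$ of $s_0$ is unfilled, and it remains free by (F2). By (F1) we may assume that $c$ is put into $z$. Now five copies of $c$ sit in free ports of $s_0$, so the new ports are free. By (F2), the piece $s_0[z:=c]$ witnesses that the result is rich.

\emph{Step 2. Let $X$ be a set of ports of a rich piece that contains the support and omits at least four ports. If nodes are added at ports outside $X$, then the result is determined up to $\cong_X$ by its weight.} Add the nodes one at a time. By Step~1 and (F2), all ports outside $X$ are free at every stage, so the symmetries that fix $X$ pointwise act $2$-transitively on them. Hence the choice of a port for the next letter does not matter. Moreover, two consecutive letters can be put into two different existing ports, so their order does not matter either.

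\emph{Step 3.} Let $s^+$ be obtained by putting four copies of each letter into free ports of $s$. This piece is rich, its ports outside $\supp(s)$ are free, and by (F1) it is unique up to $\cong_{\supp(s)}$. We show that $s'=s[y:=u]$ is $\cong_{\supp(s)}$-equivalent to a piece of the same weight that extends $s^+$ outside $\supp(s)$.

For each letter, remove from $u$ seven nodes as in the definition of heaviness. At most three of the vacated ports are in the support of the resulting piece. Put back three nodes of each letter, including those that came from the support. By (F2) we obtain a piece $s[y:=u_1]$ in which the remaining $4|\Gamma|$ vacated ports are free. Swap them with $4|\Gamma|$ free ports of $s$ other than $y$. This is an even permutation of free ports, hence a symmetry, and it fixes $\supp(s)$ pointwise. Therefore $s'\cong_{\supp(s)}s^+[y:=u_1]$.

Steps~1 and~2 now give (a) and the first claim of (b). For the second claim of (b), use (F1) in $s'$ to move $z$ outside $\supp(s)$, and apply Step~2 again. A padding of the required weight exists, since putting $u$ into a port of $v$ gives a heavy piece.
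\end{proof}

By this lemma and (F2), the support of a padding of $s$ can only shrink as the weight grows. So all paddings of sufficiently large weight have the same support. We denote it by $\ess(s)$ and call its elements the \emph{essential} ports of $s$. They depend only on the $\equiv$-class of $s$, and they belong to the support of $s$ and of each of its paddings.

For large pieces $s,s'$ and $X\subseteq\ess(s)$, write $s\simeq_Xs'$ if some padding of $s$ is $\cong_X$-equivalent to some padding of $s'$. By Lemma~\ref{lem:padding}(b), this remains true when the same vector is added to the weights of both paddings. Consequently $X\subseteq\ess(s')$, and, by Lemma~\ref{lem:padding}(a), the relation $\simeq_X$ is transitive.

\begin{lem}\label{lem:inessential}
Let $y$ be an inessential port of a large piece $s$.
\begin{itemize}
\item[(a)] If $s$ is a factor of $s'$, then every port of $s'$ at or below $y$ is inessential.
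\item[(b)] For every piece $v$ we have $\ess(s[y:=v])=\ess(s)$ and $s[y:=v]\simeq_{\ess(s)}s$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), we may assume that $s'$ has one more node than $s$. Choose a free port $z\ne y$ of $s$ that is still a port of $s'$, and a heavy $u$ such that $y$ is free in $s[z:=u]$. By (F2), $s'[z:=u]$ is a padding of $s'$. It arises from $s[z:=u]$ by adding one node, so by (F2) and Lemma~\ref{lem:padding}(b) its ports at or below $y$ are free.

For (b), choose a free port $z\neq y$ and a heavy $u$ of sufficiently large weight. Then $s[z:=u]$ has support $\ess(s)$, so $y$ is free in it. The piece $s[y:=v][z:=u]$ is a padding of $s[y:=v]$, and by Lemma~\ref{lem:padding}(b) it is $\cong_{\ess(s)}$-equivalent to a padding of $s$. The supports of these two paddings are $\ess(s[y:=v])$ and $\ess(s)$, so these sets are equal.
\end{proof}

A tree over $\Gamma$ is \emph{full} if every letter occurs in every subtree. The next lemma says that a full tree can supply any padding that is needed.

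\begin{lem}\label{lem:exchange}
Let $s\simeq_Xs'$, and let $Z$ be a set of names of ports that are inessential in both pieces. Let $y$ and $y'$ be free ports of $s$ and $s'$ outside $Z$. Every full tree has a finite prefix $u$ such that, for some heavy $u'$,
\[
s[y:=u]\cong_{X\cup Z}s'[y':=u'].
\]
\end{lem}
\begin{proof}
A full tree has antichains with arbitrarily many nodes of each label, so it has heavy prefixes of arbitrarily large weight. By Lemma~\ref{lem:padding} we can therefore choose $u$ and $u'$ so that $s[y:=u]\cong_Xs'[y':=u']$ and the supports of the two sides are $\ess(s)$ and $\ess(s')$. The ports in $Z$ are then free on both sides, and (F1) lets us correct the renaming so that it fixes $Z$.
\end{proof}

\section{Live words}\label{sec:words}

A path in a tree over $\Gamma$ spells a word over the alphabet of pairs $(c,i)$, where $c$ is the label of a node and $i$ is the number of the next child. For a non-empty word $w$ over this alphabet, let $\comb(w)$ be the piece whose nodes form a single path spelling $w$. The port at the end of the path is named $\star$.

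Call $w$ \emph{long} if it has length at least $N$; its comb is then large. Call $w$ \emph{live} if it is not long or $\star$ is essential in $\comb(w)$. For live words, put $w\approx w'$ if $w=w'$, or both are long and $\comb(w)\simeq_{\{\star\}}\comb(w')$.

\begin{lem}\label{lem:live}
Factors of live words are live. If $w\approx w'$ and $w_1ww_2$ is live, where $w_1,w_2$ may be empty, then $w_1w'w_2$ is live and $w_1ww_2\approx w_1w'w_2$.
\end{lem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:inessential}(a). For the second we may assume that $w$ and $w'$ are long. Take $\cong_{\{\star\}}$-equivalent paddings of their combs, and attach the path $w_1$ above them and the path $w_2$ at $\star$. By (F2) the results are paddings of $\comb(w_1ww_2)$ and $\comb(w_1w'w_2)$, and they are $\cong_{\{\star\}}$-equivalent.
\end{proof}

A live word is \emph{normal} if it is the least in its $\approx$-class, where words are ordered first by length and then lexicographically. By Lemma~\ref{lem:live}, factors of normal words are normal. The rest of the argument depends on whether the following condition holds:
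\begin{equation}\label{eq:few}
\text{for some $d\ge1$ there are at most $d$ normal words of length $d$.}
\end{equation}

\begin{lem}\label{lem:count}
If \eqref{eq:few} fails, then $\gamma(n)\ge n^3/(2(r-1)^2)-O(n^2)$ for infinitely many $n$. If moreover $r=2$, then $\gamma(n)\ge(n^3+n^2)/2-O(n)$ for all large $n$.
\end{lem}
\begin{proof}
For large $\ell$, the number of long normal words of length at most $\ell$ is at least
\[
\sum_{d=N}^{\ell}(d+1)=\frac{(\ell+1)(\ell+2)}2-O(1).
\]
Their combs have at most $1+\ell(r-1)$ ports. Let $\delta$ be the greatest common divisor of the numbers $k-1$, where $k$ ranges over the ranks of letters. The number of ports of a piece is congruent to $1$ modulo $\delta$, and adding nodes can increase it by any sufficiently large multiple of $\delta$. So there is $n=\ell(r-1)+O(1)$ such that each of these combs can be brought to exactly $n$ ports by extending it at a free port, if necessary. For $r=2$ we can take $n=\ell+1$.

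By Lemma~\ref{lem:inessential}(b), the port $\star$ is essential in each extended comb, and no two of the extended combs are $\cong_{\{\star\}}$-equivalent. Consider a $\cong$-class that contains some of them, and let $j\in\{1,2,3\}$ be the size of its supports. It contains at most $j$ extended combs, one for each position of $\star$ in the support. On the other hand it accounts for at least $\binom nj\ge jn$ of the classes counted by $\gamma(n)$, since the support can be renamed to any $j$-element set. Therefore
\[
\gamma(n)\ge n\Big(\frac{(\ell+1)(\ell+2)}2-O(1)\Big),
\]
which gives both bounds.
\end{proof}

From here to the end of Section~\ref{sec:rays} we assume~\eqref{eq:few}. The next lemma is the combinatorial content of Bergman's gap theorem~\cite[Chap.~2]{KL00}; we include a proof.

\begin{lem}\label{lem:bergman}
The normal words are covered by finitely many sets of the form $uv^*w$ with $v$ non-empty. In particular, the live words of length at most $\ell$ meet only $O(\ell)$ classes of $\approx$.
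\end{lem}
\begin{proof}
A bi-infinite word whose factors are normal has at most $d$ factors of length $d$. By the Morse--Hedlund theorem~\cite{MH38} it has a period of at most $d$, and hence period $d!$. By compactness there is a constant $C$ such that every normal word has period $d!$ after $C$ letters are removed from each end. Indeed, otherwise violations of this period would occur arbitrarily far from both ends, and we could pass to a bi-infinite limit. The lemma follows.
\end{proof}

An infinite word is \emph{live} if all its factors are live. For such words, write $\alpha\leadsto\alpha'$ if they have tails $w_1w_2\cdots$ and $w'_1w'_2\cdots$ with $w_i\approx w'_i$ for all $i$. By Lemma~\ref{lem:live}, replacing disjoint factors of a live infinite word by equivalent ones gives a live word.

\begin{lem}\label{lem:tails}
There is a finite set $\Pi$ of non-empty words such that for every live infinite word $\alpha$ there is a chain $\alpha\leadsto\alpha_1\leadsto\alpha_2\leadsto\alpha_3\leadsto\pi^\omega$ with $\pi\in\Pi$.
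\end{lem}
\begin{proof}
By Ramsey's Theorem there are an infinite set of cuts in $\alpha$, and one of the triples $(u,v,w)$ from Lemma~\ref{lem:bergman}, such that the factor between any two cuts is equivalent to $uv^nw$ for some $n$. Choose such an $n$ and call it the \emph{exponent} of the pair of cuts. It is enough to find finitely many words $\pi$ for each triple, so we fix the triple and put $z=wu$. For any infinite subset of the cuts, with exponents $n_0,n_1,\ldots$ for its consecutive pairs, we have
\begin{equation}\label{eq:first}
\alpha\leadsto zv^{n_1}zv^{n_2}zv^{n_3}\cdots .
\end{equation}
We will show that, for suitable cuts, at most three more steps lead to some $\pi^\omega$. Shorter chains can be lengthened because $\leadsto$ is reflexive.

Suppose first that $v^izv^i$ is not live for some $i\geq1$. By Ramsey's Theorem we may assume that $\min(n,i)$ is the same for all exponents $n$. It cannot be $i$, because the right side of~\eqref{eq:first} is live. So we can take $\pi=zv^n$ with $n<i$.

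Suppose now that $v^izv^j$ is live for all $i,j\ge1$. There are quadratically many pairs $(i,j)$ and only linearly many classes, so two pairs give equivalent words. Let $(p,q)\ne(0,0)$ be their difference. By Lemma~\ref{lem:live} there is $B_0\ge1$ such that, for every integer $k$,
\begin{equation}\label{eq:shift}
v^izv^j\approx v^{i+kp}zv^{j+kq}\qquad\text{whenever all four powers are at least $B_0$.}
\end{equation}
We call this a \emph{$k$-shift}. Put $B=B_0+(|p|+|q|)^3$. Let $\rho=|q^2(p+q)|$ if this number is non-zero, and $\rho=|p|$ otherwise; in both cases $\rho>0$. These constants depend only on the triple.

By Ramsey's Theorem we may assume that $\min(n,B)$ and $n\bmod\rho$ are the same for all exponents $n$. If the exponents are below $B$ we finish as before, so assume that they are at least $B$. Say that a number $c\ge B$ \emph{splits} if $zv^cz$ is live and equivalent to $zv^azv^bz$ for some $a,b\ge B$. If we keep only every second cut, then all numbers $n_k$ in~\eqref{eq:first} split. In each residue class modulo $\rho$ that contains a number that splits, fix one such number, independently of $\alpha$. Let $c_0$ be the one in the class of the $n_k$. We will turn all the $n_k$ into $c_0$, thus reaching $\pi^\omega$ for $\pi=zv^{c_0}$. There are three cases.

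\emph{Case $q=0$.} A shift changes $n_k$ to $c_0$ without changing $n_{k+1}$. We treat the odd indices $k$ in one step and the even ones in another.

\emph{Case $q\ne0$ and $p+q\ne0$.} Let $c$ split, let $i,j\ge B$, and let $v^izv^czv^j$ be live. Then
\begin{align*}
v^izv^czv^j&\approx v^izv^azv^bzv^j\approx v^{i+p^3}zv^azv^bzv^{j+q^3}\\
&\approx v^{i+p^3}zv^czv^{j+q^3}\approx v^izv^czv^{j+q^2(p+q)}.
\end{align*}
The second equivalence uses shifts by $p^2$, $-pq$ and $q^2$ at the three copies of $z$. The last one uses shifts by $-p^2$ and $pq$ at the two copies. By the choice of $B$, all powers stay at least $B_0$. The opposite shifts give the opposite change of $j$. Hence $j$ can be replaced by any number that is at least $B$ and congruent to it modulo $\rho$.

We can therefore change $n_k$ to $c_0$ inside the factor $v^{n_{k-2}}zv^{n_{k-1}}zv^{n_k}$. This works whether or not $n_{k-1}$ has already been changed, since $c_0$ splits too. For indices $k$ in one residue class modulo $3$ these factors are disjoint, so three steps suffice.

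\emph{Case $p+q=0$.} We may assume that $p>0$. Shifts move multiples of $p$ between neighbouring powers. So a live word $zv^{i_1}\cdots zv^{i_k}$ is equivalent to $zv^{j_1}\cdots zv^{j_k}$ if the two sequences have the same sum, and all their entries are at least $B_0$ and congruent modulo $p$. It is thus enough to find a sequence $(m_k)$ of such entries whose partial sums agree infinitely often with those of $(n_k)$, and infinitely often with those of $(c_0,c_0,\ldots)$. This gives a chain of two steps.

We build $(m_k)$ by aiming at the two sequences alternately. To meet a sequence $(e_k)$, put $m_k=e_k-p\ge B_0$ until the partial sum of $(m_k)$ is no greater than that of $(e_k)$. Then choose the next entry so that the two sums become equal.
\end{proof}

\section{Rays and skeletons}\label{sec:rays}

In this section we prove the following statement, still assuming~\eqref{eq:small} and~\eqref{eq:few}.

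\begin{prop}\label{prop:main}
Every full tree over $\Gamma$ has a subtree that is $\sim$-equivalent to a regular tree.
\end{prop}

For a tree $t$, let $R(t)$ be the set of branches that leave every large finite prefix of $t$ through an essential port. There are at most three such branches. A branch of $t$ is a \emph{ray} if, for some node $x$ on it, its part that starts at $x$ belongs to $R(t|_x)$. By Lemma~\ref{lem:inessential}(a), the same then holds for all later nodes on the branch. A tree has countably many rays, and the word spelled by a ray has a live tail.

When a tree is rewritten, rays correspond to rays. Indeed, by Lemma~\ref{lem:inessential}(a), to decide whether a branch of $\mu(T)$ is a ray it is enough to inspect the flattenings of finite prefixes of subtrees of $T$. Their $\equiv$-classes do not change under the rewriting.

\begin{lem}\label{lem:all-rays}
Let $t$ be full. For each ray $\beta$, suppose that $\alpha_\beta\leadsto\alpha'_\beta$, where $\alpha_\beta$ is a tail of the word spelled by $\beta$. Then $t$ rewrites to a full tree in which, for every ray $\beta$, the word spelled by the corresponding ray has a common tail with $\alpha'_\beta$.
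\end{lem}
\begin{proof}
Consider one ray, with tails $w_1w_2\cdots$ and $w'_1w'_2\cdots$ that witness $\leadsto$. By grouping, we may assume that all these words are long. The tree $t$ contains consecutive copies of $\comb(w_i)$ along the ray. Apply Lemma~\ref{lem:exchange} to $\comb(w_i)\simeq_{\{\star\}}\comb(w'_i)$ and to the subtree of $t$ at a free port of $\comb(w_i)$. It extends this copy to a piece of $t$ that can be replaced by a padding of $\comb(w'_i)$, with the port $\star$ preserved.

We do this for all rays, in some enumeration. The pieces chosen for one ray consist of a part of the ray with finite sets attached to it. Any other ray therefore has a node whose subtree avoids all of them. By starting far enough along each ray, we can thus make all the chosen pieces disjoint, and replace them in one rewriting.

Every new piece contains all letters. Each subtree of the new tree contains a whole new piece or an unchanged subtree of $t$, so the new tree is full.
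\end{proof}

For a set $\Pi_0\subseteq\Pi$, let $\mathcal T$ be the class of full trees such that
\begin{itemize}
\item every ray spells a word with a tail $\pi^\omega$ for some $\pi\in\Pi_0$, and
\item for every $\pi\in\Pi_0$, every subtree has a branch that spells a word with the tail $\pi^\omega$.
\end{itemize}
This class is closed under taking subtrees, and under putting its members into all ports of a piece.

A \emph{skeleton} of a tree $t$ is a prefix $K$ that is the union of a finite set and the branches in $R(t)$, such that every exit of $K$ is an inessential port of some large finite prefix contained in $K$. For a prefix $K$, write $K^n$ for its part at depth less than $n$. We use this notation also for $K=t$.

\begin{lem}\label{lem:skeleton}
Every tree has a skeleton.
\end{lem}
\begin{proof}
Let $J$ be the union of $t^N$ and the branches in $R(t)$. Call an exit of $J$ \emph{persistent} if it is essential in $J^n$ for all large $n$. There are at most three persistent exits. By Lemma~\ref{lem:inessential}(a), each of the other exits is inessential in $J^n$ for all large $n$.

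Let $y$ be persistent. For all large $m$, the ports of $t^m$ below $y$ are inessential. Otherwise, K\"onig's Lemma and Lemma~\ref{lem:inessential}(a) would give a branch through $y$ that belongs to $R(t)$, although $y\notin J$. Choose $m$ that works for all persistent exits and exceeds their depths. Let $K$ be $J$ together with the nodes of $t^m$ at or below persistent exits.

The exits of $K$ are the non-persistent exits of $J$, which are as required, and the nodes $z$ at depth $m$ below persistent exits. For large $n$, the piece $K^n\cup t^m$ arises from $K^n$ by substitution at inessential ports. Each such $z$ is inessential in $t^m$, and hence in $K^n\cup t^m$. By Lemma~\ref{lem:inessential}(b) it is inessential in $K^n$.
\end{proof}

\begin{lem}\label{lem:back-and-forth}
If $t,t'\in\mathcal T$ and some skeleton of $t$ is a prefix of $t'$, then $t\sim t'$.
\end{lem}
\begin{proof}
Call $(t,t',q)$ a \emph{position} if $t,t'$ are as in the statement and $q$ is a finite prefix of $t'$. Write $t'=q(t'_1,\ldots,t'_k)$. We claim that there are a decomposition $t=p(\bar t)$, where $p$ is a piece and $\bar t$ lists the subtrees at its ports, and pieces $q_1,\ldots,q_k$, such that
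\begin{equation}\label{eq:move}
p\equiv q(q_1,\ldots,q_k)\qquad\text{and each $\big(t'_i,\;q_i(\bar t),\;q_i\big)$ is a position.}
\end{equation}
Here $q_i(\bar t)$ uses those members of $\bar t$ that belong to the ports of $q_i$.

The claim implies the lemma. Start from any position for $t$ and $t'$, and apply~\eqref{eq:move} repeatedly. This produces a tree $M$ labelled by pieces, with $q$ in the root, the $q_i$ in its children, and so on. The roles of the two trees alternate between levels. Group every node at an even depth of $M$ with its children, and replace each group by the corresponding piece $p$. This rewrites $\mu(M)$ to $t$. Doing the same at odd depths, and leaving the root alone, rewrites $\mu(M)$ to $t'$.

To prove the claim, let $K$ be a skeleton of $t$ that is a prefix of $t'$, and let $K_i$ be a skeleton of $t'_i$. Let $H$ be the prefix of $t'$ that is the union of $K$, $q$ and all the $K_i$. It consists of a finite set and finitely many branches, so $H\setminus K$ lies at or below finitely many exits of $K$. Choose $n$ so large that:
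\begin{itemize}
\item $K^n$ is large, and those exits are inessential ports of $K^n$;
\item $H^n$ contains $q$ and the roots of all the $K_i$;
\item from depth $n$ on, $H$ consists of disjoint infinite paths, each of which spells a tail of $\pi^\omega$ for some $\pi\in\Pi_0$.
\end{itemize}
Let $X$ be the set of nodes of $K$ at depth $n$, and $Z$ the set of the other nodes of $H$ at depth $n$. Then $X\subseteq\ess(K^n)$. By Lemma~\ref{lem:inessential} we have $H^n\simeq_XK^n$, and the ports in $Z$ are inessential in $H^n$. We may also assume that $H^n$ has a free port outside $Z$: if $Z$ is non-empty, then its size is eventually constant while the number of ports grows with $n$.

Now we work in $t$. Since $t\in\mathcal T$, we can find below one free port of $K^n$ an antichain that has, for each $z\in Z$, a node where a path starts that spells the same word as the path of $H$ from $z$. Give that node the name $z$. Let $s$ be the prefix of $t$ obtained by adding the proper ancestors of these nodes to $K^n$. By Lemma~\ref{lem:inessential} again, $s\simeq_XK^n\simeq_XH^n$, and the ports in $Z$ are inessential in $s$. The remaining free ports of $K^n$ are free in $s$.

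Apply Lemma~\ref{lem:exchange} to $s$, $H^n$ and the subtree of $t$ at one of these remaining ports. We get a finite prefix $p$ of $t$ and a padding $p'$ of $H^n$ with $p\cong_{X\cup Z}p'$. Rename the other ports so that $p\equiv p'$, and write $t=p(\bar t)$ and $p'=q(q_1,\ldots,q_k)$.

The tree $p'(\bar t)$ has $H$ as a prefix. Indeed, $p'$ contains $H^n$; the paths from $X$ continue correctly because $K$ is a prefix of $t$; and the paths from $Z$ continue correctly by the choice of the antichain. Hence $K_i$ is a prefix of $q_i(\bar t)$. This tree is in $\mathcal T$, so~\eqref{eq:move} holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
To each ray of the given tree assign a word $\pi\in\Pi$, by applying Lemma~\ref{lem:tails} to a live tail. Pass to a subtree for which the set $\Pi_0$ of words assigned to its rays is minimal. Every word of $\Pi_0$ is then assigned to a ray in each further subtree. Apply Lemma~\ref{lem:all-rays} four times, and call the result $t$. After a rewriting, every subtree contains a subtree whose branches correspond to those of a subtree of the previous tree. Hence $t\in\mathcal T$, and each $\pi\in\Pi_0$ gives the tail of some ray of $t$. By Lemma~\ref{lem:back-and-forth}, it remains to find a regular tree in $\mathcal T$ that has a skeleton $K$ of $t$ as a prefix.

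Choose $m$ so large that $t^m$ contains all letters and, for each $\pi\in\Pi_0$, some node $x$ at depth $m$ has a branch with the tail $\pi^\omega$ in $R(t|_x)$. Let $K_*$ be $t^m$ with a skeleton of $t|_x$ attached at each exit $x$. Let $t_*$ be the tree that consists of $K_*$ with a copy of $t_*$ at every exit. Finally, let $t'$ consist of $K$ with a copy of $t_*$ at every exit.

Both $K$ and $K_*$ are made of a finite set and finitely many ultimately periodic branches, so $t'$ is regular. Every subtree of $t'$ contains $t_*$, so $t'$ is full and satisfies the second condition in the definition of $\mathcal T$.

To check the first condition, consider a branch of $t'$ that enters a copy of a skeleton at its root $x$ and later leaves it. By the definition of a skeleton, the part of the branch from $x$ is not in $R(t'|_x)$. If this happens infinitely often, then the branch is not a ray. So a ray of $t'$ eventually stays in one copy of a skeleton, and it spells a word with a tail $\pi^\omega$ for some $\pi\in\Pi_0$. Thus $t'\in\mathcal T$.
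\end{proof}

\section{Regularity below the threshold}

Let $A$ be as in Theorem~\ref{thm:lower}. Let $\Sigma$ be the finite set of all elements of $A$ of rank at most $r$, and let $h:\clone\Sigma\to A$ be the product. Every language recognized by $A$ over letters of rank at most $r$ is the inverse image, under a relabelling, of a union of languages $h^{-1}(a)$ with $a\in A_0$. So one of the languages $h^{-1}(a)$ is not regular. From now on, $\equiv$ is the kernel of $h$ on pieces.

By Theorem~\ref{thm:cdk}, for each $a\in A_0$ there is a regular language $L_a$ that contains the same regular trees as $h^{-1}(a)$. These languages partition the set of all trees over $\Sigma$, since otherwise Rabin's theorem would give a regular counterexample. Put $g(t)=a$ for $t\in L_a$. Call a tree \emph{good} if $g(t)=h(t)$, and \emph{bad} otherwise. All regular trees are good, and some tree is bad.

We first check that $g$ respects the replacements that we use. The lemma is in the spirit of the existence of syntactic algebras~\cite{Blu20}, a result credited there to Boja\'nczyk and Klin.

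\begin{lem}\label{lem:g}
Let $T,T'$ be trees with the same nodes, labelled by terms over $\Sigma$. Suppose that at each node the two labels are pieces with the same value of $h$, or trees with the same value of $g$. Then $g(\mu(T))=g(\mu(T'))$.
\end{lem}
\begin{proof}
Suppose that $\mu(T)\in L_a$ and $\mu(T')\in L_b$ with $a\ne b$, and fix accepting runs of automata for these languages. By Rabin's theorem, each label that is a tree can be replaced by a regular tree that has the same value of $g$ and is accepted from the same state. So we may assume that at every node the two labels have the same value of $h$, and each is a piece or a regular tree.

Consider a node of $T$ and a port of its labels. The \emph{record} of this port consists of the states of the two runs at the port, and the maximal parity values on the paths to it in the two labels. The \emph{summary} of the node consists of the states at the roots of its two labels and the set of records of its ports. There are finitely many summaries. Choose a representative node for each one that occurs.

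We build a new pair of trees from the root down. Each new node simulates a node $x$ of $T$, starting with the root, and it carries the two labels of the representative of $x$. Its $i$-th child simulates a child of $x$ whose port has the same record as the $i$-th port of the representative. The runs on the labels fit together. They are accepting, because the records along any new branch also occur along a branch of $T$.

We have obtained a counterexample that uses finitely many pairs of labels. Over this finite alphabet of pairs, the trees whose two flattenings are in $L_a$ and $L_b$ form a regular language: an automaton can guess the runs on the labels. This language contains a regular tree. Its two flattenings are regular and have the same value of $h$, so they have the same value of $g$. This is a contradiction.
\end{proof}

In particular, rewriting preserves both $g$ and $h$, so a tree that is $\sim$-equivalent to a regular one is good.

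\begin{lem}\label{lem:all-bad}
There are an alphabet $\Gamma\subseteq\Sigma$, with letters of rank at least $2$, and a full tree over $\Gamma$ all of whose subtrees are bad.
\end{lem}
\begin{proof}
Take a bad tree, and replace each maximal good subtree $s$ by a leaf labelled $h(s)$. By Lemma~\ref{lem:g}, this changes neither $g$ nor $h$ on the subtrees at the remaining inner nodes. So the root is an inner node, and the subtree at every inner node is bad. Finite trees are good, so every inner node has an inner child.

Suppose that the inner nodes of some such subtree form a single infinite path. Since $A_1$ is finite, Ramsey's Theorem lets us cut the subtree into pieces $s_0,s_1,s_2,\ldots$ of rank $1$ with $h(s_1)=h(s_2)=\cdots$. It then rewrites to a regular tree, which is impossible. Hence, at or below every inner node there is a node with at least two inner children.

Cut the tree just above the inner children of all such nodes. Each part is a piece with at least $2$ and at most $r$ ports. Replace it by the single letter of $\Sigma$ that is its product. Every subtree of the new tree is obtained by rewriting a bad tree, so it is bad. Finally, pass to a subtree whose set $\Gamma$ of labels is minimal. This subtree is full.
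\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $|A_n|\ge\binom n4$ for infinitely many $n$, then the required bounds hold. Otherwise take $\Gamma$ and the tree from Lemma~\ref{lem:all-bad}, and restrict $\equiv$ to pieces over $\Gamma$. Since $\gamma(n)\le|A_n|$, condition~\eqref{eq:small} holds. If~\eqref{eq:few} held as well, then by Proposition~\ref{prop:main} the tree would have a good subtree. So~\eqref{eq:few} fails, and Lemma~\ref{lem:count} gives the required bounds.
\end{proof}

Together with the construction of Section~\ref{sec:upper}, this shows that the least growth of an $\omega$-clone that recognizes a non-regular language is $n^3/(2(r-1)^2)+O(n^2)$ for letters of rank at most $r$, and $(n^3+n^2)/2+O(n)$ for binary trees.

\end{document}
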